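\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\PSH{\mathrm{PSH}}
\def\Re{\operatorname{Re}}
\def\ep{\varepsilon}

\begin{document}

\title{The finite energy completion on Sasaki manifolds via envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of He and Li which identifies the $d_p$-completion of the space of transverse K\"ahler potentials with the finite energy class $\cE_p$, including its assertions on geodesics and its estimates for $d_p$. The main step is a formula for $d_p$ in terms of the Monge--Amp\`ere energy of rooftop envelopes, proved directly from the definition of length. No a priori estimate for geodesics or envelopes is used, and irregular Reeb fields need no separate treatment. The argument also proves Darvas' theorem for $d_p$ on compact K\"ahler manifolds.
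\end{abstract}

\maketitle

\section{Introduction}

The search for canonical Sasaki metrics, like its K\"ahler model, relies on the metric geometry of a space of potentials. In the K\"ahler case this geometry was developed by Chen \cite{Chen} and Darvas \cite{D1,D2}. He and Li \cite{HL} carried Darvas' theory over to Sasaki manifolds, where it enters the characterization of constant scalar curvature by properness of the $\mathcal K$-energy \cite{He}. The purpose of this paper is to give a simpler proof of their main theorem.

Let $(M,\xi,\eta,g)$ be a compact connected Sasaki manifold of dimension $2n+1$, with transverse K\"ahler form $\omega=\frac12d\eta$. Put
\[
\cH=\{u\in C^\infty_B(M):\omega_u=\omega+dd^cu>0\},\qquad
\mu_u=\frac{\omega_u^n\wedge\eta}{\int_M\omega^n\wedge\eta},
\]
where $C_B^\infty(M)$ consists of the smooth basic functions. For $1\le p<\infty$ let $\|\cdot\|_{p,u}$ be the norm of $L^p(\mu_u)$. The distance $d_p$ on $\cH$ is the infimum of the lengths $\int_0^1\|\dot\gamma_t\|_{p,\gamma_t}dt$ of smooth paths with given ends. It is extended to the finite energy class $\cE_p=\cE_p(M,\xi,\omega)$ by taking limits along decreasing sequences in $\cH$. That this makes sense is part of the theorem.

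\begin{thm}[{\cite[Theorem 2]{HL}}]\label{main}
Let $1\le p<\infty$ and $C=2^{3+2n/p}$.
\begin{enumerate}
\item The function $d_p$ is a well defined complete metric on $\cE_p$, and $\cH$ is dense. Thus $\cE_p$ is the completion of $(\cH,d_p)$.
\item Any $u_0,u_1\in\cE_p$ are joined by exactly one finite energy geodesic $u_t$. It lies in $\cE_p$, and $d_p(u_a,u_b)=|a-b|\,d_p(u_0,u_1)$ for $a,b\in[0,1]$.
\item For $u,v\in\cE_p$, with $I_p(u,v)=\|u-v\|_{p,u}+\|u-v\|_{p,v}$,
\[
C^{-1}I_p(u,v)\le d_p(u,v)\le I_p(u,v),\qquad
d_p\Big(u,\frac{u+v}2\Big)\le C\,d_p(u,v).
\]
\end{enumerate}
\end{thm}

As in \cite{HL}, the finite energy geodesic is the largest subgeodesic with the given ends (Definition \ref{defgeo}). We also show that it is the only subgeodesic in $\cE_p$ with these ends along which the Monge--Amp\`ere energy is affine. Uniqueness cannot refer to arbitrary length minimizing paths, since these are not unique for $p=1$; see \cite[Section 3]{D4}.

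The proof in \cite{HL} follows Darvas \cite{D2,D3}. It uses the $\ep$-geodesics and $C^{1,\bar1}$ estimates of Guan--Zhang \cite{GZh}, Laplacian bounds for rooftop envelopes, and the convergence theory of Monge--Amp\`ere measures in weighted energy classes. Irregular structures are handled by deformation to quasi-regular ones. The later treatments of $d_p$ for general $p$ known to us, such as \cite{DNL,Gu,L1,L2}, also depend on the regularity theory of geodesics, either directly or through Darvas' theorem.

We use none of these tools. Let $E$ be the Monge--Amp\`ere energy and $P(u,v)$ the largest transversely $\omega$-plurisubharmonic function below $u$ and $v$. Set
\[
\delta(u,v)=E(u)-E(P(u,v)).
\]
Let $\nu_p$ be the measure $p(p-1)s^{p-2}ds$ on $[0,\infty)$ if $p>1$, and the unit mass at $0$ if $p=1$. Then
\begin{equation}\label{layer}
(x_+)^p=\int(x-s)_+\,d\nu_p(s),\qquad x\in\R,\quad x_+=\max(x,0).
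\end{equation}

\begin{thm}\label{formula}
For $u,v\in\cH$,
\begin{equation}\label{D}
d_p(u,v)^p=\int\big(\delta(u-s,v)+\delta(v-s,u)\big)\,d\nu_p(s).
\end{equation}
\end{thm}

The idea is that $\delta(u,v)$ is the least total descent $\int_0^1\int_M(-\dot\gamma_t)_+\,d\mu_{\gamma_t}dt$ of a path from $u$ to $v$. One explicit family of smooth paths nearly attains this infimum for all translates of $u$ and $v$ at once, and \eqref{layer} then gives \eqref{D}. Theorem \ref{main} follows by short computations with bounded potentials. The only inputs beyond the basics of Sasaki geometry and plurisubharmonic functions are the five classical results (P1)--(P5) of Section \ref{prelim}. If $\eta$ and the Reeb flow are omitted, the same proof works on a compact K\"ahler manifold.

Several ingredients have antecedents. For $p=1$, \eqref{D} is Darvas' formula \cite{D2}, which Darvas--Di Nezza--Lu \cite{DDL} took as the definition of $d_1$ in big classes. In the K\"ahler case \eqref{D} can be deduced from Darvas' theory, for instance through \cite[Lemma 4.1]{L2}. The point here is to prove it first and to derive the theory from it. Least action for general convex Lagrangians is due to Lempert \cite{L1}, and truncation by translates was used by Chen--Maclean \cite{CM} to study spectral distributions. Inequality \eqref{key} is a form of the differentiability of $E\circ P$ of Berman--Boucksom \cite{BB}. The Legendre transform of geodesics comes from \cite{RWN,DR}, and our smooth paths imitate the Bergman geodesics of \cite{PS}. Other borrowings are indicated where they occur.

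Section \ref{prelim} contains the definitions and the quoted results. Theorem \ref{formula} is proved in Section \ref{space}, and Theorem \ref{main} in Section \ref{metric}.

\section{Preliminaries on Sasaki geometry}\label{prelim}

We refer to \cite{BG} for the following facts. The cone $X=\R_+\times M$ is K\"ahler, with form $\omega_X=r\,dr\wedge\eta+r^2\omega$, and the flows of $\xi$ and $r\partial_r$ on $X$ are holomorphic. The Reeb flow $\sigma_t$ preserves the Sasaki structure, and in particular consists of isometries. The manifold $M$ is covered by \emph{foliation charts} $W=(-a,a)\times V$, where $V\subset\C^n$ is a ball. In their coordinates $(x,z)$ we have $\xi=\partial_x$ and $\omega=dd^ch(z)$. The map $z$ is holomorphic on the cone over $W$, and its differential identifies $\cD=\ker\eta$ with $\C^n$.

Let $\PSH$ be the set of upper semicontinuous, integrable, $\sigma_t$-invariant functions $u$ such that $h+u$ is plurisubharmonic (psh) on $V$ in every chart. Let $\cB=\PSH\cap L^\infty$. A star denotes upper semicontinuous regularization.

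In (P1)--(P3), all functions are locally bounded and psh on a ball $V\subset\C^n$.
\begin{itemize}
\item[(P1)] If $v_i^j\searrow v_i$ for $0\le i\le n$, then $v_0^j\,dd^cv_1^j\wedge\dots\wedge dd^cv_n^j$ converges weakly to $v_0\,dd^cv_1\wedge\dots\wedge dd^cv_n$ \cite{BT1}, \cite[Theorem III.3.7]{Dem}.
\item[(P2)] The measures $(dd^c\max(u,v))^n$ and $(dd^cu)^n$ agree on $\{u>v\}$ \cite{BT2}.
\item[(P3)] Given $u$ and a ball $B\Subset V$, there is $\tilde u\ge u$ with $\tilde u=u$ outside $B$ and $(dd^c\tilde u)^n=0$ in $B$ \cite[Proposition 9.1]{BT1}.
\item[(P4)] If $\Phi(z,\zeta)$ is bounded and psh on $V\times\{a<\Re\zeta<b\}$ and independent of $\operatorname{Im}\zeta$, then $\inf_\zeta\Phi$ is psh on $V$ (Kiselman's principle, \cite[Theorem I.7.5]{Dem}).
\item[(P5)] Let $(Y,\theta)$ be a compact Hermitian manifold, $\alpha$ a smooth real $(1,1)$-form, and $u$ a bounded $\alpha$-psh function. There are smooth $v_j\searrow u$ and positive $\ep_j\to0$ with $\alpha+dd^cv_j\ge-\ep_j\theta$ \cite[Theorem 2]{BK}.
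\end{itemize}

For $u_1,\dots,u_n\in\cB$, the measure $\omega_{u_1}\wedge\dots\wedge\omega_{u_n}\wedge\eta$ is defined in each chart as the product of the Bedford--Taylor measure on $V$ with $dx$; see \cite{VC}. From now on all such measures are divided by $\int_M\omega^n\wedge\eta$. A partition of unity and integration in $x$ show that (P1) and (P2) hold for these measures on $M$.

\begin{defn}[\cite{GZe,HL}]\label{defE}
For $u\in\PSH$ put $u^k=\max(u,-k)$. By (P2) the measures $1_{\{u>-k\}}\mu_{u^k}$ increase with $k$, and their limit $\mu_u$ satisfies
\begin{equation}\label{cut}
\mu_u=\mu_{u^k}\ \text{ on }\{u>-k\},\qquad \mu_u\{u=-\infty\}=0.
\end{equation}
The class $\cE_p$ consists of the $u\in\PSH$ with $\mu_u(M)=1$ and $\|u\|_{p,u}<\infty$.
\end{defn}

\begin{defn}\label{defgeo}
A path $v_t\in\PSH$, $0<t<1$, is a \emph{subgeodesic} if $h(z)+v_{\Re\zeta}(z)$ is psh in $(z,\zeta)$ in every chart. It is a \emph{competitor} for $u_0,u_1\in\PSH$ if $\lim_{t\to0}v_t\le u_0$ and $\lim_{t\to1}v_t\le u_1$ pointwise. Subgeodesics are convex in $t$, so this is equivalent to $v_t\le(1-t)u_0+tu_1$. The \emph{finite energy geodesic} $u_t$ joining $u_0,u_1\in\cE_p$ is the supremum of all competitors.
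\end{defn}

\section{The space of transverse K\"ahler potentials}\label{space}

\subsection{Regularization, energy and envelopes}
The Reeb foliation needs attention only in Lemmas \ref{reg} and \ref{contact}. The first is proved in \cite{HL} by regularizing on the cone and averaging. We do the same on a compact quotient of the cone.

\begin{lemma}\label{reg}
If $u\in\PSH$ and $f>u$ is continuous, there is $v\in\cH$ with $u<v<f$. Consequently every $u\in\PSH$ is the limit of a decreasing sequence in $\cH$, and an ordered pair can be approximated in this way by ordered pairs.
\end{lemma}

\begin{proof}
Replacing $u$ by $u^k$ with $k$ large, we may assume that $u$ is bounded. On the compact complex manifold $Y=X/(r\sim2r)$, the form $\theta=r^{-2}\omega_X$ is Hermitian and $u$ is $\omega$-psh. Let $G$ be the closure, in the isometry group of $Y$, of the group generated by the flows of $\xi$ and $r\partial_r$. It is compact, acts holomorphically and preserves $\omega$. Upper semicontinuity gives $u\circ\tau\ge u$ for all $\tau\in G$, so $u$ is $G$-invariant.

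Apply (P5) with $\alpha=\omega$ and average over $G$. This gives smooth basic functions $v_j\searrow u$ with $\omega+dd^cv_j\ge-\ep_j\theta$. Since $\theta=\omega$ on $\cD$, we have $v_j/(1+2\ep_j)\in\cH$. Choose $c>0$ with $u<f-2c$. For large $j$, compactness gives $v_j<f-2c$, and $v=c+v_j/(1+2\ep_j)$ is as required.

For the consequences, take continuous $f_j>u$ decreasing to $u$ and choose inductively $u_j\in\cH$ with $u<u_j<\min(f_j,u_{j-1})$. When approximating $w\le u$, include $u_j$ in the corresponding minimum.
\end{proof}

If $\alpha$ is a basic $(2n-1)$-form, then $\alpha\wedge d\eta=0$ for degree reasons, so $\int_Md\alpha\wedge\eta=0$. Smooth basic functions can therefore be integrated by parts as on a K\"ahler manifold. Thus $\mu_u(M)=1$ for $u\in\cH$. Also, if $T$ is a product of $n-1$ forms $\omega_{u_i}$ with $u_i\in\cH$, then
\begin{equation}\label{Q}
Q_T(f,g)=-\int_Mf\,dd^cg\wedge T\wedge\eta\quad\text{is symmetric and positive semidefinite.}
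\end{equation}
The Monge--Amp\`ere energy
\[
E(u)=\frac1{n+1}\sum_{i=0}^n\int_Mu\,\omega_u^i\wedge\omega^{n-i}\wedge\eta
\]
satisfies $\frac d{dt}E(\gamma_t)=\int\dot\gamma_t\,d\mu_{\gamma_t}$ along smooth paths. By \eqref{Q} it is concave on line segments, and so
\begin{equation}\label{E}
\int(u-v)\,d\mu_u\le E(u)-E(v)\le\int(u-v)\,d\mu_v.
\end{equation}
By Lemma \ref{reg} and (P1), the equality $\mu_u(M)=1$ and \eqref{E} hold on $\cB$, and \eqref{Q} holds when $u_i\in\cB$ and $f,g$ are differences of elements of $\cB$. In particular $E$ is increasing on $\cB$ and $E(u+c)=E(u)+c$.

For a bounded, upper semicontinuous, basic $f$ let $P(f)=\sup\{u\in\PSH:u\le f\}$. Since $P(f)^*\le f$, we have $P(f)=P(f)^*\in\cB$. Write $P(u,v)=P(\min(u,v))$. If $u_j\searrow u$ and $v_j\searrow v$ in $\cB$, then $P(u_j,v_j)\searrow P(u,v)$, directly from the definition. Hence $\delta(u_j,v_j)\to\delta(u,v)$ by (P1).

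\begin{lemma}\label{contact}
\textup{(1)} If $f$ is continuous and basic, then $\mu_{P(f)}$ is carried by $\{P(f)=f\}$.

\textup{(2)} If $w\le v$ in $\cB$, then $1_{\{w=v\}}\mu_w\le\mu_v$.
\end{lemma}

\begin{proof}
(1) We perform the classical balayage in one chart and then spread it along the Reeb flow. Let $w=P(f)$, and take a chart $W$ centered at a point where $w<f$. There are a ball $B\Subset V$ about $0$ and a constant $c$ such that $h+w\le c\le h+f$ near $\bar B$. Apply (P3) to $h+w$ and call the result $h+\tilde w$. The maximum principle gives $\tilde w\le f$. It suffices to prove that $\tilde w=w$.

Regard $\tilde w$ as a function on $W$ independent of $x$, extend it by $w$ outside $W$, and put
\[
\hat w=\sup_{t\in\R}\tilde w\circ\sigma_t.
\]
This function is basic and $\tilde w\le\hat w\le f$. Let $K=\{0\}\times\bar B\subset W$, and let $W'$ be any chart of diameter less than $\operatorname{dist}(K,M\setminus W)$. Put $R=\{t:\sigma_t(W')\cap K\ne\emptyset\}$. For $t\in R$ we have $\sigma_t(W')\subset W$, because $\sigma_t$ is an isometry. Therefore $\tilde w\circ\sigma_t$ is basic and $\omega$-psh on $W'$.

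If $y\in W'$ and $\tilde w(\sigma_ty)>w(y)$, then $\sigma_ty=(x,z)\in W$ with $z\in B$. The same value of $\tilde w$ is then taken at $\sigma_{t-x}y\in K$, and $t-x\in R$. It follows that
\[
\hat w=\max\Big(w,\ \sup_{t\in R}\tilde w\circ\sigma_t\Big)\quad\text{on }W'.
\]
Such charts $W'$ cover $M$, so $\hat w^*\in\PSH$. As $\hat w^*\le f$, we conclude that $\tilde w\le\hat w^*\le w$.

(2) By (P2), $\mu_{\max(w+\ep,v)}\ge1_{\{w=v\}}\mu_w$. Let $\ep\searrow0$ and use (P1).
\end{proof}

\subsection{A lower bound for the length}
For a smooth path $\gamma_t\in\cH$, $0\le t\le1$, define the descent and the action by
\[
N(\gamma_t)=\int_0^1\!\!\int_M(-\dot\gamma_t)_+\,d\mu_{\gamma_t}\,dt,\qquad
\cA_p(\gamma_t)=\int_0^1\|\dot\gamma_t\|_{p,\gamma_t}^p\,dt.
\]
Adding a constant to a potential does not change its measure. Hence \eqref{layer} gives
\begin{equation}\label{action}
\cA_p(\gamma_t)=\int\big(N(\gamma_t+ts)+N(\gamma_{1-t}+ts)\big)\,d\nu_p(s).
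\end{equation}

\begin{lemma}\label{delta}
Let $u,v,\phi\in\cB$.
\begin{enumerate}
\item $\int(u-v)_+\,d\mu_u\le\delta(u,v)\le\int(u-v)_+\,d\mu_v$.
\item $\delta(\gamma_0,\gamma_1)\le N(\gamma_t)$ for every smooth path $\gamma_t$ in $\cH$.
\item If $v\le u$, then $\delta(v,\phi)\le\delta(u,\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{reg} and (P1) we may assume that $u,v,\phi\in\cH$; note that $(u-v)_+=\max(u,v)-v$. We claim that
\begin{equation}\label{key}
E(P(\phi,u))-E(P(\phi,v))\le\int(u-v)_+\,d\mu_v.
\end{equation}
Put $w=P(\phi,v)$. By \eqref{E} the left side is at most $\int(P(\phi,u)-w)\,d\mu_w$. By Lemma \ref{contact}, $\mu_w$ is carried by $\{w=\phi\}\cup\{w=v\}$. On the first set the integrand is nonpositive. On the second it is at most $(u-v)_+$, and $\mu_w\le\mu_v$ there. This proves \eqref{key}.

The case $\phi=u$ is the upper bound in (1). The lower bound follows from \eqref{E} and $u-P(u,v)\ge(u-v)_+$. Next, sum \eqref{key} over consecutive points of a partition of a smooth path and let the mesh tend to $0$. This gives
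\[
E(P(\phi,\gamma_0))-E(P(\phi,\gamma_1))\le N(\gamma_t).
\]
For $\phi=\gamma_0$ this is (2). If $v\le u$, the line segment from $u$ to $v$ has descent $E(u)-E(v)$, and we obtain (3).
\end{proof}

For $u,v\in\cB$, let $D_p(u,v)^p$ denote the right side of \eqref{D}. Its integrand is continuous in $s$ and vanishes for $s\ge\sup|u-v|$. Since $\delta(u,v+s)=\delta(u-s,v)$, Lemma \ref{delta}(2) and \eqref{action} give $D_p(\gamma_0,\gamma_1)^p\le\cA_p(\gamma_t)$.

A smooth path of length $l$ can be reparametrized on $[0,1]$ to have speed at most $l+\ep$. Indeed, use the normalized primitive of a smooth positive function lying between the speed and the speed plus $\ep$. Therefore
\begin{equation}\label{lower}
D_p\le d_p\quad\text{on }\cH.
\end{equation}

\subsection{Smooth paths near a geodesic}
The reverse inequality rests on the following bound, which holds for every smooth subgeodesic.

\begin{lemma}\label{sub}
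If a smooth path $\phi_t\in\cH$, $0\le t\le1$, is a subgeodesic, then
\[
N(\phi_t)\le E(\phi_0)-E\big(\min_t\phi_t\big).
\]
\end{lemma}

\begin{proof}
By (P4), $w_t=\min_{0\le\tau\le t}\phi_\tau$ belongs to $\cB$. Let $a<b$. On the open set $\{\dot\phi_b<0\}$, convexity in $t$ gives $w_a=\phi_a$, $w_b=\phi_b$ and $\phi_a-\phi_b\ge-(b-a)\dot\phi_b$. In particular $\mu_{w_a}=\mu_{\phi_a}$ there. Since $w_a\ge w_b$ everywhere, \eqref{E} yields
\[
E(w_a)-E(w_b)\ge\int(w_a-w_b)\,d\mu_{w_a}\ge(b-a)\int(-\dot\phi_b)_+\,d\mu_{\phi_a}.
\]
Sum over a partition of $[0,1]$ and let the mesh tend to $0$.
\end{proof}

\begin{prop}\label{paths}
Let $u_0,u_1\in\cH$ and $L=\sup|u_0-u_1|$. The geodesic $u_t$ is itself a competitor, and $u_t\in\cB$. For each $\ep>0$ there is a smooth path $\gamma_t\in\cH$ such that
\begin{equation}\label{near}
u_t\le\gamma_t\le u_t+3\ep,\qquad
\cA_p(\gamma_t)\le D_p(u_0,u_1)^p+6\ep\,\nu_p([0,L]).
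\end{equation}
\end{prop}

\begin{proof}
For $s\in\R$ let $\psi_s=P(u_0,u_1-s)$. Each path $\psi_s+ts$ is a competitor. In particular,
\begin{equation}\label{barrier}
\max\big(u_0-Lt,\ u_1-L(1-t)\big)\le u_t\le(1-t)u_0+tu_1.
\end{equation}
The regularization of $u_t$ in all variables obeys the same upper bound, so it is a competitor and equals $u_t$. By \eqref{barrier}, the convex function $t\mapsto u_t(y)$ is continuous on $[0,1]$ and has slopes in $[-L,L]$, for each $y\in M$.

By (P4), $\inf_t(u_t-ts)$ lies in $\cB$. It is at least $\psi_s$ and at most $\min(u_0,u_1-s)$, so it equals $\psi_s$. Taking for $s$ a slope at $t$, we obtain
\begin{equation}\label{legendre}
u_t=\max_{|s|\le L}(\psi_s+ts).
\end{equation}
Moreover $\psi_s+ts$ is $1$-Lipschitz in $s$, because $\psi_s-c\le\psi_{s+c}\le\psi_s$ for $c\ge0$.

Choose a finite $\ep$-dense set $S\subset[-L,L]$ and $\beta>0$ with $\log|S|\le\beta\ep$. By Lemma \ref{reg}, for each $s\in S$ there is $f_s\in\cH$ with $\psi_s<f_s<\min(u_0,u_1-s)+\ep$. Define
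\[
\gamma_t=\ep+\frac1\beta\log\sum_{s\in S}e^{\beta(f_s+ts)}.
\]
The function $\log\sum e^{x_s}$ is convex and increasing, and commutes with adding a constant to all variables. So $\gamma_t$ is a smooth subgeodesic, and $\omega_{\gamma_t}$ dominates a convex combination of the positive forms $\omega_{f_s}$. Thus $\gamma_t\in\cH$. Also $|\dot\gamma_t|\le L$.

By \eqref{legendre}, $\gamma_t\ge u_t$. On the other hand $f_s+ts\le(1-t)u_0+tu_1+\ep$, so $\gamma_t-3\ep$ is a competitor. This proves the first part of \eqref{near}.

For $s\ge0$ we have $\gamma_t+ts\ge u_t+ts\ge P(u_0,u_1+s)$. Lemma \ref{sub} therefore gives
\[
N(\gamma_t+ts)\le E(u_0)+3\ep-E(P(u_0,u_1+s))=\delta(u_0-s,u_1)+3\ep.
\]
In the same way $N(\gamma_{1-t}+ts)\le\delta(u_1-s,u_0)+3\ep$. Both descents vanish for $s>L$, so \eqref{action} gives the second part of \eqref{near}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
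Line segments show that $d_p(u_i,\gamma_i)\le3\ep$ for $i=0,1$. By H\"older's inequality, $d_p(u_0,u_1)\le6\ep+\cA_p(\gamma_t)^{1/p}$. Letting $\ep\to0$ gives $d_p\le D_p$, and \eqref{lower} is the reverse inequality.
\end{proof}

By dominated convergence, $D_p$ is continuous along decreasing sequences in $\cB$ with limits in $\cB$. Hence it is a pseudometric on $\cB$ extending $d_p$, and we write $d_p$ for it from now on. Integrating Lemma \ref{delta}(1) by means of \eqref{layer}, we get for $u,v\in\cB$
\begin{gather}
d_p(u,v)\le\big(\|u-v\|_{p,u}^p+\|u-v\|_{p,v}^p\big)^{1/p}\le I_p(u,v),\label{upper}\\
\|u-v\|_{p,u}\le d_p(u,v)\le\|u-v\|_{p,v}\qquad\text{if }v\le u.\label{ordered}
\end{gather}

\begin{prop}\label{speed}
If $u_0,u_1\in\cH$, then $d_p(u_a,u_b)=|a-b|\,d_p(u_0,u_1)$ for $a,b\in[0,1]$, and $E(u_t)$ is affine in $t$.
\end{prop}

\begin{proof}
Take a partition $0=t_0<\dots<t_m=1$ containing $a$ and $b$. Put $\lambda_i=t_i-t_{i-1}$ and $c_i=d_p(u_{t_{i-1}},u_{t_i})/\lambda_i$. For the paths of Proposition \ref{paths}, H\"older's inequality gives $\sum\lambda_i^{1-p}d_p(\gamma_{t_{i-1}},\gamma_{t_i})^p\le\cA_p(\gamma_t)$. Let $\ep\to0$, using \eqref{near} and \eqref{ordered}, and then apply the triangle inequality:
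\[
\sum\lambda_ic_i^p\le d_p(u_0,u_1)^p\le\Big(\sum\lambda_ic_i\Big)^p.
\]
If $p>1$, strict convexity forces $c_i=d_p(u_0,u_1)$ for all $i$. The case $p=1$ follows on letting $p\searrow1$ in \eqref{D}, since $\nu_p([0,c])=pc^{p-1}\to1$ for every $c>0$.

Finally, $u_t+Lt\ge u_0$ is the geodesic from $u_0$ to $u_1+L$. By \eqref{D},
\[
E(u_t)+Lt-E(u_0)=d_1(u_0,u_t+Lt)=t\,d_1(u_0,u_1+L).\qedhere
\]
\end{proof}

\section{The metric space $(\cE_p,d_p)$}\label{metric}

We now prove Theorem \ref{main}. Throughout this section $A=2^{1+n/p}$.

\subsection{Estimates for bounded potentials}
In the K\"ahler case, the next lemma consists of the Pythagorean formula of \cite{D2} and the Lidskii type inequality of \cite{DLR}. Both are immediate from \eqref{D}.

\begin{lemma}\label{pyth}
Let $u,v,w\in\cB$.
\begin{enumerate}
\item If $w=P(u,v)$, then $d_p(u,w)^p+d_p(v,w)^p=d_p(u,v)^p$.
\item If $w\le v\le u$, then $d_p(u,v)^p+d_p(v,w)^p\le d_p(u,w)^p$.
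\end{enumerate}
\end{lemma}

\begin{proof}
For $w\le u$, formula \eqref{D} reads $d_p(u,w)^p=\int\delta(u-s,w)\,d\nu_p(s)$. Let $s\ge0$. In (1) we have $P(u-s,w)=P(u-s,v)$, so $\delta(u-s,w)=\delta(u-s,v)$, and likewise with $u,v$ interchanged. In (2) put $q=P(u-s,v)$. Then $q\ge v-s$ and $P(q,w)=P(u-s,w)$, so Lemma \ref{delta}(3) gives
\[
\delta(u-s,w)=\delta(u-s,v)+\delta(q,w)\ge\delta(u-s,v)+\delta(v-s,w).
\]
Integrate with respect to $\nu_p$.
\end{proof}

\begin{prop}\label{est}
For $u,v\in\cB$ and $m=(u+v)/2$,
\[
\|u-v\|_{p,u}\le A^2d_p(u,v),\qquad d_p(u,m)\le(1+A)\,d_p(u,v).
\]
\end{prop}

\begin{proof}
As in \cite{D2}, we use $\mu_u,\mu_v\le2^n\mu_m$. If $v\le u$, then \eqref{ordered} and Lemma \ref{pyth}(2) give
\[
\|u-v\|_{p,v}\le A\|m-v\|_{p,m}\le A\,d_p(m,v)\le A\,d_p(u,v).
\]
In general let $w=P(u,v)$. By \eqref{ordered}, the inequality just proved and Lemma \ref{pyth}(1),
\[
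\|m-w\|_{p,m}\le d_p(m,w)\le\|m-w\|_{p,w}\le\tfrac A2\big(d_p(u,w)+d_p(v,w)\big)\le A\,d_p(u,v).
\]
Since $|u-v|\le2(m-w)$, we have $\|u-v\|_{p,u}\le A\|m-w\|_{p,m}$, which gives the first claim. The second follows from $d_p(u,m)\le d_p(u,w)+d_p(w,m)$.
\end{proof}

\subsection{Extension to finite energy potentials}

\begin{lemma}\label{decr}
Let $u_j\in\cB$ decrease pointwise to a function $u$. Then $u\in\cE_p$ if and only if $(u_j)$ is $d_p$-bounded. In that case $(u_j)$ is Cauchy, and $d_p(u_j,v_j)\to0$ for any other sequence $v_j\in\cB$ decreasing to $u$.
\end{lemma}

\begin{proof}
After subtracting a constant, all potentials are nonpositive. By \eqref{ordered}, $\|u_j\|_{p,0}\le d_p(0,u_j)$. So $u\in\PSH$ under either hypothesis.

By Lemma \ref{pyth}(2), $d_p(0,u_j)^p$ increases to some $\ell\in[0,\infty]$. For fixed $k$ we have $\max(u_j,v_k)\searrow v_k$, and therefore
\[
d_p(0,v_k)^p=\lim_jd_p(0,\max(u_j,v_k))^p\le\ell.
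\]
By symmetry $\ell$ depends only on $u$, and we may compute it with the cutoffs $u^k$. By \eqref{cut},
\begin{equation}\label{mass}
\|u^k\|_{p,u^k}^p=\int|u^k|^p\,d\mu_u+k^p\big(1-\mu_u(M)\big).
\end{equation}
This is bounded in $k$ exactly when $u\in\cE_p$. Also $d_p(0,u^k)\le\|u^k\|_{p,u^k}\le A^2d_p(0,u^k)$. This proves the equivalence.

Suppose that $\ell<\infty$. Lemma \ref{pyth}(2) gives $d_p(u_j,u_k)^p\le\ell-d_p(0,u_j)^p$ for $k\ge j$, so $(u_j)$ is Cauchy. The sequence $m_j=\max(u_j,v_j)$ also decreases to $u$. By the same lemma, $d_p(m_j,u_j)^p$ and $d_p(m_j,v_j)^p$ are at most $\ell-d_p(0,m_j)^p$, which tends to $0$.
\end{proof}

For $u,v\in\cE_p$, the limit $d_p(u,v)=\lim_jd_p(u_j,v_j)$ thus exists and is independent of the sequences $u_j\searrow u$, $v_j\searrow v$ in $\cB$. It is a pseudometric extending the one on $\cB$, and $d_p(u_j,u)\to0$. By Lemma \ref{reg}, $\cH$ is dense in $\cE_p$.

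\begin{proof}[Proof of Theorem \ref{main}(3)]
We may assume that $u,v\le0$. By \eqref{cut}, the probability measures $\mu_{u^k}$ and $\mu_u$ agree on $\{u>-k\}$. Since $|u^k-v^k|\le k$, it follows that
\[
\Big|\int|u^k-v^k|^p\,d\mu_{u^k}-\int|u^k-v^k|^p\,d\mu_u\Big|\le k^p\mu_u\{u\le-k\}\longrightarrow0.
\]
Moreover $|u^k-v^k|\nearrow|u-v|$ on $\{u>-\infty\}$. By monotone convergence and symmetry, $I_p(u^k,v^k)\to I_p(u,v)$. Hence \eqref{upper} and Proposition \ref{est} give $d_p\le I_p\le2A^2d_p$ on $\cE_p$, and $2A^2=C$.

By Proposition \ref{est}, the decreasing sequence $(u^k+v^k)/2$ is $d_p$-bounded. So $(u+v)/2\in\cE_p$, and the midpoint estimate passes to the limit, with constant $1+A\le C$.
\end{proof}

To see that $d_p$ separates points we use the Cauchy--Schwarz iteration of B{\l}ocki \cite{Bl}.

\begin{lemma}\label{sep}
For each $u\in\cE_p$ there is a constant $C_u$ such that
\[
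\int(v-u)_+\,d\mu_0\le C_u\,d_p(u,v)^{2^{-n}}\qquad\text{if }v\in\cE_p\text{ and }d_p(u,v)\le1.
\]
\end{lemma}

\begin{proof}
Assume that $u\le0$. Put $w=u^k$ and $f=(v^k-u^k)_+$, so that $w+f\in\cB$. Consider the nonnegative numbers
\[
b_i=\int_Mf\,\omega^i\wedge\omega_w^{n-i}\wedge\eta,\qquad
c_i=\int_M(-w)\,\omega^i\wedge\omega_w^{n-i}\wedge\eta.
\]
For $T=\omega^i\wedge\omega_w^{n-1-i}$ we have
\[
Q_T(f,w)=b_{i+1}-b_i,\qquad Q_T(w,w)=c_i-c_{i+1},\qquad Q_T(f,f)\le b_i,
\]
the last because $-dd^cf\le\omega_w$. By \eqref{Q}, the $c_i$ decrease and $b_{i+1}\le b_i+\sqrt{c_0b_i}$. Now $c_0\le\|u\|_{p,u}$ by \eqref{mass}, and $b_0\le A^2d_p(u^k,v^k)$ by Proposition \ref{est}. Iterating, we get $b_n\le C_u\,d_p(u^k,v^k)^{2^{-n}}$ for large $k$. Fatou's lemma completes the proof.
\end{proof}

\subsection{Completeness and geodesics}

\begin{proof}[Proof of Theorem \ref{main}(1)]
If $d_p(u,v)=0$, then $u=v$ almost everywhere by Lemma \ref{sep}, and hence everywhere. So $d_p$ is a metric. As $\cH$ is dense, it remains to show that a Cauchy sequence $u_j\in\cH$ has a subsequence converging in $\cE_p$.

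Put $K=A^2$. Passing to a subsequence, assume that $d_p(u_j,u_{j+1})\le(2K)^{-j}$. For $k\ge j$ let
\[
\phi_{j,k}=\max(u_j,\dots,u_k),\qquad a_{j,k}=\|\phi_{j,k}-u_j\|_{p,u_j}.
\]
By \eqref{ordered}, $d_p(u_j,\phi_{j,k})\le a_{j,k}$. For $k>j$ we have $\phi_{j,k}-u_j=(\phi_{j+1,k}-u_j)_+$, so Proposition \ref{est} gives
\[
a_{j,k}\le K\,d_p(u_j,\phi_{j+1,k})\le K\big((2K)^{-j}+a_{j+1,k}\big).
\]
Since $a_{k,k}=0$, downward induction on $j$ shows that $a_{j,k}\le(2K)^{1-j}$.

The measure $\mu_{u_j}$ is a smooth volume form. Thus for fixed $j$ the increasing sequence $(\phi_{j,k})_k$ is bounded in $L^1$, and it is uniformly bounded above by the sub-mean value inequality. So $\phi_j=(\sup_k\phi_{j,k})^*$ belongs to $\cB$, and it equals $\sup_k\phi_{j,k}$ almost everywhere. By \eqref{ordered} and monotone convergence,
\[
d_p(u_j,\phi_j)\le\|\phi_j-u_j\|_{p,u_j}\le(2K)^{1-j}.
\]
The sequence $\phi_j$ is therefore $d_p$-bounded, and it decreases. By Lemma \ref{decr} it converges in $d_p$ to some $u\in\cE_p$, and so does $u_j$.
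\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take any sequences in $\cH$ decreasing to $u_0$ and $u_1$, and let $\phi_{j,t}$ be the geodesic joining their $j$-th terms. For fixed $t$ the sequence $\phi_{j,t}$ decreases, and it is $d_p$-bounded by Proposition \ref{speed}. By Lemma \ref{decr}, its limit belongs to $\cE_p$. This limit is a competitor for $u_0,u_1$. It dominates every other competitor, because each $\phi_{j,t}$ does. So it is the finite energy geodesic $u_t$, whichever approximations were chosen. Proposition \ref{speed} passes to the limit and gives $d_p(u_a,u_b)=|a-b|\,d_p(u_0,u_1)$.

It remains to prove the characterization by the energy stated in the introduction (for the K\"ahler case see \cite{BBJ}). By \eqref{D} and H\"older's inequality, $|E(u)-E(v)|\le d_1(u,v)\le d_p(u,v)$ on $\cB$, and $d_1(u,v)=E(u)-E(v)$ if $v\le u$. Thus $E$ extends continuously to $\cE_p\subset\cE_1$ with the same properties. By Proposition \ref{speed}, $E(u_t)$ is affine.

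Let $v_t\in\cE_p$ be any subgeodesic which tends in $d_p$ to $u_0$ and $u_1$ at the ends, and along which $E$ is affine. For $0<a<t<b<1$, convexity gives
\[
v_t\le\frac{b-t}{b-a}\,v_a+\frac{t-a}{b-a}\,v_b.
\]
Let $a\to0$ and $b\to1$. By Lemma \ref{sep}, $v_t\le(1-t)u_0+tu_1$ almost everywhere, and hence everywhere. So $v_t$ is a competitor and $v_t\le u_t$. The affine functions $E(u_t)$ and $E(v_t)$ have the same limits at $0$ and $1$. Therefore $d_1(u_t,v_t)=E(u_t)-E(v_t)=0$, and $v_t=u_t$.
\end{proof}

\end{document}
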